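# Global algebraic K-theory for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwede's global algebraic K-theory deloops a parsummable category compatibly for all finite groups. We extend it to all compact Lie groups and to topological symmetric monoidal categories, and we compute all genuine fixed point spectra. The K-theory of continuous $G$-objects is a direct summand of the $G$-fixed points. There is one further summand for each conjugacy class of connected subgroups of smaller dimension. Some such correction is unavoidable: for a nonzero commutative ring, no extension of Schwede's spectrum has the K-theory of circle representations as its circle fixed points.

## 1. Results

### Previous work

Schwede [S] associates a symmetric spectrum $\mathbf K_{\rm gl}\mathcal C$ with every parsummable category $\mathcal C$. His main theorem [S, 4.15] says that it is a restricted global $\Omega$-spectrum. That is, if $G$ is finite, $A$ and $B$ are finite $G$-sets, and $A$ has a free orbit, then
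$$\mathbf K_{\rm gl}\mathcal C(A)\to\Omega^B\mathbf K_{\rm gl}\mathcal C(A\sqcup B)$$
is a $G$-weak equivalence. The $G$-fixed point spectrum is the K-theory of the fixed category $F^G\mathcal C$, and $\pi_0$ is Swan K-theory [S, 4.28, 6.23].

Lenz showed that every connective global spectrum for finite groups arises in this way [L1], and identified the construction in terms of spectral Mackey functors [L2]. For multiplicative structures see [LLP, HR]. These K-theories have fixed points for finite groups only.

For compact Lie groups, the Segal machine is known to deloop with respect to representations on which the identity component acts trivially [GHT, B.65]. This does not determine the genuine fixed points. Low homotopy groups are known in examples: $\pi_0^G$ of the infinite symmetric product spectrum [Sym], $\pi_0^G$ of connective topological K-theory [HO], and $\pi_1^{U(1)}\mathcal H\mathbb Z=\mathbb Q$ [GHT, §5.3]. Brink and Lenz [BL] recently gave universal properties for global spectra over compact Lie groups, and organized continuous $G$-objects into global $\infty$-categories.

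### New results

We allow two kinds of input.

* **(top)** $\mathcal C$ is a small topologically enriched symmetric monoidal category. Then $\mathcal C_G$ denotes the category of objects with a continuous $G$-action.
* **(par)** $\mathcal C$ is a parsummable category. Then $\mathcal C_G=F^{\pi_0G}\mathcal C$.

Write $K(\mathcal C_G)$ for Segal's K-theory spectrum and $G^\circ$ for the identity component of $G$. For a closed connected subgroup $N\le G$, put $W_N=N_G(N)/N$ and let $\mathfrak w_N$ be its adjoint representation.

**Theorem A.** *There is an orthogonal spectrum $X=\mathbf K\mathcal C$ with the following properties, for every compact Lie group $G$.*

1. *Let $V$ be a faithful $G$-representation with $V^G\neq0$, and let $V'$ be a $G$-representation on which $G^\circ$ acts trivially. Then $X(V)\to\Omega^{V'}X(V\oplus V')$ is a $G$-weak equivalence.*

2. *The genuine fixed points split over the conjugacy classes of closed connected subgroups:*
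$$X^G\simeq\bigoplus_{(N)}D_N,\qquad D_N\simeq\operatorname*{hocolim}_{W_N/J,\ J\text{ finite}}\ (S^{\mathfrak w_N}\wedge Y_N)^J .$$
*The colimit is over the topological category of orbits with finite isotropy. Here $Y_N$ is an explicit $W_N$-spectrum with $Y_N^{H/N}\simeq K(\mathcal C_H)$ whenever $H^\circ=N$. If $W_N$ is finite, then $D_N\simeq K(\mathcal C_{N_G(N)})$. In particular $K(\mathcal C_G)\simeq D_{G^\circ}$ is a direct summand of $X^G$.*

3. *The transfers induce a surjection $\bigoplus_{H\le G}K_0(\mathcal C_H)\to\pi_0^GX$. The only relations are:*
   * *conjugate classes are equal;*
   * *a class equals its induction along any inclusion of finite index;*
   * *$K_0(\mathcal C_H)$ maps to zero if $N_G(H)/H$ is infinite.*

4. *In case (par), the underlying symmetric spectrum of $X$ is globally equivalent to $\mathbf K_{\rm gl}\mathcal C$.*

For finite $G$ the sum in (2) has one term. We recover Schwede's results, in a model where "has a free orbit" is weakened to "is nonempty and faithful".

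For the circle $\mathbb T=U(1)$ we obtain
$$\pi_1^{\mathbb T}X\cong K_1(\mathcal C_{\mathbb T})\oplus\operatorname*{colim}_nK_0(\mathcal C_{C_n}),\tag{1}$$
with the colimit taken along induction. For $SU(2)$, the fixed points contain both $K(\mathcal C_{SU(2)})$ and $K(\mathcal C_{N(\mathbb T)})$ as summands.

Parts (1)–(3) are proved for all *global $\Gamma$-spaces*, defined in §4. In this generality the construction is the universal one.

**Theorem B.** *The functor $\mathbf K$ from the $\infty$-category of global $\Gamma$-spaces to that of global spectra for compact Lie groups has a right adjoint $\mathbf U$. The underlying $G$-fixed point space of $\mathbf UX$ is $\Omega^\infty(X^G)$.*

No other construction can avoid correction terms.

**Theorem C.** *Let $R$ be a ring with a homomorphism to an algebraically closed field $k$, for example any nonzero commutative ring. Let $X$ be any orthogonal spectrum whose underlying symmetric spectrum is globally equivalent to $\mathbf K_{\rm gl}R$.*

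1. *The cokernel of the inflation $K_1(R)=\pi_1^eX\to\pi_1^{\mathbb T}X$ has infinite rank.*
2. *If $n$ is invertible in $k$, the image of $\pi_0^{\mathbb T}X\to\pi_0^{C_n}X\to \operatorname{Rep}_k(C_n)$ consists of multiples of the trivial representation.*

Continuous $\mathbb T$-actions on discrete modules are trivial. So by (1), $X^{\mathbb T}$ is not the K-theory of continuous representations. By (2), it is not the K-theory of algebraic representations, that is, of $\mathbb Z$-graded modules. For $R=\mathbb Z$ or a finite field, both candidates have torsion $K_1$, so there is not even an abstract equivalence. For the discrete ring $\mathbb C$, the proof shows that the entire group (1) embeds into $\pi_1^{\mathbb T}$ of every extension.

The mere existence of some extension of $\mathbf K_{\rm gl}\mathcal C$ to compact Lie groups is formal [GHT, §4.5]. To my knowledge, the construction for topological input, the general calculations A(2) and A(3), and Theorems B and C are new. The proof of A(2) adapts tom Dieck's splitting argument [tD]; see also [Le]. The diagonal construction in §4 follows [S].

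## 2. Background

Spaces are compactly generated weak Hausdorff. Groups are compact Lie and subgroups are closed. Actions on sets are continuous, so $G^\circ$ acts trivially on every $G$-set.

We use the standard theory of orthogonal $G$-spectra [GHT, Ch. 3]. Genuine fixed points preserve homotopy colimits, and geometric fixed points detect equivalences. For $\Lambda\le G$ with tangent representation $L=T_{e\Lambda}(G/\Lambda)$, there is the Wirthmüller equivalence
$$(S^L\wedge Z)^\Lambda\simeq(G_+\wedge_\Lambda Z)^G .$$
It defines the dimension-shifting transfer. Precomposition with $S^0\to S^L$ gives the degree zero transfer. Transfers are transitive and commute with conjugation and inflation. The degree zero transfer from a subgroup with infinite Weyl group vanishes.

We also use the following description of fixed points [GHT, B.17].

**(Q)** Let $Z$ be a closed manifold with commuting smooth actions of $G$ on the left and $H$ on the right, the latter free. Then $(Z/H)^G$ is the topological disjoint union of the spaces $Z^\rho/C(\rho)$. Here $\rho:G\to H$ runs through the conjugacy classes of continuous homomorphisms, $C(\rho)$ is the centralizer of its image, and $Z^\rho=\{z: gz=z\rho(g)\text{ for all }g\}$.

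Let $\Gamma$ be the category of finite based sets. A *$\Gamma$-$G$-space* is a functor $A$ from $\Gamma$ to $G$-spaces with $A(0_+)=*$. It prolongs to based spaces, and $A(\mathbb S)$ is the orthogonal $G$-spectrum $V\mapsto A(S^V)$. We use the following terms as in [S].

* $A$ is *special* if $A(S_+)^H\to\operatorname{map}^H(S,A(1_+))$ is a weak equivalence for all $H\le G$ and all finite $H$-sets $S$.
* A map is a *strict equivalence* if it is a weak equivalence on all these spaces $A(S_+)^H$.
* $A$ is *$G$-cofibrant* if each latching map $\operatorname{colim}_{U\subsetneq\{1,\dots,n\}}A(U_+)\to A(n_+)$ is a $(G\times\Sigma_n)$-cofibration.

The following facts are from [GHT, App. B] and [S, App. A].

**(Γ1)** Cofibrancy is preserved by restriction to subgroups and by taking fixed points of normal subgroups. For finite $G$, realizations of $\Gamma$-$G$-simplicial sets are cofibrant.

**(Γ2)** For a based $G$-space $B$, the map $A^G(B^G)\to A(B)^G$ is a homeomorphism if $G$ is connected [GHT, B.42], or if $G$ acts trivially on $B$ [S, proof of A.3].

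**(Γ3)** A strict equivalence of cofibrant $\Gamma$-$G$-spaces induces a $G$-weak equivalence on each representation sphere [GHT, B.48]. By (Γ1) and (Γ2), this follows from the case of finite groups.

**(Γ4)** Let $G$ be finite, let $A$ be special and cofibrant, and suppose $V^G\ne0$. Then $A(S^V)\to\Omega^{V'}A(S^{V\oplus V'})$ is a $G$-weak equivalence for every $V'$ ([Sh]; [GHT, B.65]).

**(Γ5)** If $A$ is special and cofibrant, the natural maps $\pi_0(A(1_+)^H)\to\pi_0^HA(\mathbb S)$ are additive. They commute with restriction, conjugation and finite index transfers [S, A.3].

## 3. The splitting theorem

Let $A$ be a $\Gamma$-$G$-space and $X=A(\mathbb S)$. For connected $N\le G$, let $E_N$ be the universal $W_N$-space for the family of finite subgroups. Put
$$Y_N=A^N(\mathbb S),\qquad D_N=(E_{N+}\wedge Y_N)^{W_N}.$$

**Theorem 3.1.** *There is a natural equivalence $\bigoplus_{(N)}D_N\simeq X^G$.*

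*Proof.* For a family $\mathcal F$, let $E\mathcal F$ be its universal space and $\tilde E\mathcal F$ the cofibre of $E\mathcal F_+\to S^0$. Let $\mathcal F_d$ be the family of subgroups of $G$ of dimension at most $d$, and put $X_d=(E\mathcal F_{d+}\wedge X)^G$. Thus $X_{-1}=0$ and $X_{\dim G}=X^G$.

Let $N$ be connected of dimension $d$, and write $\Lambda=N_G(N)$ and $W=W_N$. All isotropy groups of $G\times_\Lambda E_N$ have dimension $d$, so this space maps to $E\mathcal F_d$. Define
$$\theta_N:\ D_N\to(E_{N+}\wedge X)^\Lambda\to((G\times_\Lambda E_N)_+\wedge X)^G\to X_d .$$
The first map is inflation along $\Lambda\to W$, followed by the inclusion $A^N\to A$. The second is the degree zero transfer.

Put $\tilde E=\tilde E\mathcal F_{d-1}$. By induction on $d$, it suffices to show that the $\theta_N$ induce an equivalence
$$\bigoplus_{(N),\ \dim N=d}D_N\longrightarrow X_d/X_{d-1}=(E\mathcal F_{d+}\wedge\tilde E\wedge X)^G .$$

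*Step 1: decomposing the target.* Consider the $G$-map
$$\coprod_{(N),\ \dim N=d}G\times_\Lambda E_N\to E\mathcal F_d .$$
If $\dim H>d$, neither side has $H$-fixed points. Suppose $\dim H=d$. An $H$-fixed point $[g,e]$ satisfies $g^{-1}H^\circ g=N$. This condition singles out exactly one summand and one coset $g\Lambda$. The fixed space of the source is therefore $E_N^{g^{-1}Hg/N}$, which is contractible. If $\dim H<d$, then $\tilde E^H$ is contractible.

So the map becomes a $G$-equivalence after adding basepoints and smashing with $\tilde E$. The Wirthmüller equivalence gives
$$X_d/X_{d-1}\simeq\bigoplus_{(N),\ \dim N=d}(S^L\wedge E_{N+}\wedge\tilde E\wedge X)^\Lambda,\qquad L=T_{e\Lambda}(G/\Lambda).$$
By construction, $\theta_N$ maps into the summand of $N$, by the composite
$$D_N\xrightarrow{\ a\ }(E_{N+}\wedge\tilde E\wedge X)^\Lambda\xrightarrow{\ b\ }(S^L\wedge E_{N+}\wedge\tilde E\wedge X)^\Lambda .$$

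*Step 2: $b$ is an equivalence.* We have $(G/N)^N=\Lambda/N$. On tangent spaces this says $(\mathfrak g/\mathfrak n)^N=\operatorname{Lie}(\Lambda)/\mathfrak n$. Taking $N$-fixed vectors is exact, so $L^N=0$.

For $H\le\Lambda$, the space $(E_{N+}\wedge\tilde E)^H$ is contractible unless $H^\circ=N$. In that case $L^H\subset L^N=0$. Hence $S^0\to S^L$ becomes a $\Lambda$-equivalence after smashing with $E_{N+}\wedge\tilde E$.

*Step 3: $a$ is an equivalence.* Let $\mathcal F[N]$ be the family of subgroups of $\Lambda$ that do not contain $N$. If $E_N^H\ne\emptyset$, then $H^\circ\le N$, so $\dim H<d$ exactly when $H\in\mathcal F[N]$. We may therefore replace $\tilde E$ by $\tilde E\mathcal F[N]$ in the target of $a$.

For a based $\Lambda$-CW complex $B$ and a based $\Lambda$-space $Z$, taking $N$-fixed points is a bijection
$$[B,\tilde E\mathcal F[N]\wedge Z]^\Lambda\cong[B^N,Z^N]^W .$$
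Indeed, the cells of $B$ outside $B^N$ have isotropy in $\mathcal F[N]$, and the target has contractible fixed points for these groups. Since $N$ is connected, (Γ2) gives $A(S^V)^N=A^N(S^{V^N})$. Hence
$$\pi_k^\Lambda(E_{N+}\wedge\tilde E\mathcal F[N]\wedge X)\cong\operatorname*{colim}_V\,[S^{k+V^N},E_{N+}\wedge A^N(S^{V^N})]^W=\pi_kD_N .$$
The last equality holds because the $N$-fixed part of a complete $\Lambda$-universe is a complete $W$-universe. Inflating a $W$-map and then taking $N$-fixed points returns the original map. So this isomorphism is left inverse to $\pi_k(a)$, and $a$ is an equivalence. ∎

For the rest of this section assume that $A$ is special and cofibrant. Put $K(A,H)=A^H(\mathbb S)$. This is Segal's connective spectrum of the special $\Gamma$-space $A^H$.

**Proposition 3.2.** *Statements (2) and (3) of Theorem A, and formula (1), hold for $X=A(\mathbb S)$, with $K(A,H)$ in place of $K(\mathcal C_H)$.*

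*Proof.* Fix $N$ and drop it from the notation for $W$, $\mathfrak w$ and $Y$. The $\Gamma$-$W$-space $A^N$ is special and cofibrant. If $J=H/N$ is finite, (Γ4) says that $Y$ is a positive $J$-$\Omega$-spectrum. Its genuine $J$-fixed points can therefore be computed levelwise. By (Γ2) they are $K(A,H)$.

The space $E_N$ is the homotopy colimit of all orbits $W/J$ with $J$ finite. The Wirthmüller equivalence identifies $(W/J_+\wedge Y)^W$ with $(S^{\mathfrak w}\wedge Y)^J$. If $W$ is finite, we can take $E_N=*$. Together with Theorem 3.1, this proves A(2).

The relations in A(3) hold in $\pi_0^GX$ by (Γ5) and the properties of transfers. Let $P$ be the group presented by these generators and relations. The relations preserve the conjugacy class of $H^\circ$, so $P=\bigoplus_{(N)}P_N$. Here $P_N$ is generated by the groups $\pi_0^JY$ for finite $J\le W$.

If $H^\circ=N$, then $N_G(H)\le N_G(N)$, and the Weyl group of $H$ has Lie algebra $\mathfrak w^{H/N}$. So the relations in $P_N$ are $W$-conjugation, transfers between finite subgroups, and the vanishing of $\pi_0^JY$ when $\mathfrak w^J\ne0$.

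The spectra $(S^{\mathfrak w}\wedge Y)^J$ are connective. Hence $\pi_0D_N$ is the ordinary colimit of their zeroth homotopy groups. The group $\pi_0^J(S(\mathfrak w)_+\wedge Y)$ is generated by the contributions of the equivariant $0$-cells. The cofibre sequence $S(\mathfrak w)_+\to S^0\to S^{\mathfrak w}$ therefore gives
$$\pi_0^W(W/J_+\wedge Y)\cong\pi_0^J(S^{\mathfrak w}\wedge Y)\cong\pi_0^JY\Big/\sum_{J'\le J,\ \mathfrak w^{J'}\ne0}\operatorname{tr}_{J'}^J\pi_0^{J'}Y .$$
Under this isomorphism $y\in\pi_0^JY$ corresponds to $\operatorname{tr}_J^W(eJ\wedge y)$. Consequently projections of orbits induce transfers, and translations induce conjugations. The colimit is thus $P_N$.

Transfers commute with inflation and are transitive. So $\theta_N$ sends the class of $y\in\pi_0K(A,H)$ to its transfer from $H$ to $G$. This proves A(3).

Finally let $G=\mathbb T$. The connected subgroups are $\mathbb T$ and $e$, and $D_e$ is the homotopy colimit of the spectra $\Sigma K(A,C_n)$. The homotopy category of the orbits $\mathbb T/C_n$ is the divisibility poset. Transitivity of transfers now gives (1). ∎

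## 4. The global machine

Let $\mathbf L$ be the topological category of finite-dimensional real inner product spaces and linear isometric embeddings. A *triple* $(G,V,S)$ consists of a group $G$, a faithful $G$-representation $V$ and a finite $G$-set $S$.

Let $\mathcal P$ be the category of continuous functors $F$ from $\mathbf L\times\Gamma$ to spaces. A *level equivalence* is a map that induces a weak equivalence on $F(V,S_+)^G$ for every triple.

**Definition 4.1.** A functor $F\in\mathcal P$ is a *global $\Gamma$-space* if, for every triple and every $G$-representation $V'$, both maps
$$F(V,S_+)^G\to F(V\oplus V',S_+)^G,\qquad F(V,S_+)^G\to\operatorname{map}^G(S,F(V,1_+))$$
are weak equivalences. Its *underlying $G$-fixed point space* is $F(V,1_+)^G$.

For $S=\emptyset$, the second condition says that $F(V,0_+)^G$ is weakly contractible.

The functor $F\mapsto F(V,S_+)^G$ is corepresented by the *cell*
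$$c(G,V,S)=(\mathbf L(V,-)\times\Gamma(S_+,-))/G .$$
The small object argument for the maps $c\times\partial D^k\to c\times D^k$ gives a functorial level equivalence $QF\to F$ from a cell complex. Put
$$F^c(V)(S_+)=QF(V,S_+)/QF(V,0_+).$$

**Lemma 4.2.** *Each $F^c(V)$ is a cofibrant $\Gamma$-$O(V)$-space. For every triple, $F^c(V)(S_+)^G$ is a homotopy cofibre of $F(V,0_+)^G\to F(V,S_+)^G$.*

*Proof.* Let $c=c(H,U,T)$. The group $H$ acts freely on $\mathbf L(U,V)$, so $c(V,m_+)$ is a closed smooth $(O(V)\times\Sigma_m)$-manifold. It is a disjoint union of pieces indexed by the image of the coordinate $f:T_+\to m_+$.

The piece with $f=0$ is $c(V,0_+)$. After this piece is collapsed, the latching map is the inclusion of the pieces where $f$ is not surjective. Compact smooth equivariant manifolds admit equivariant CW structures, so both inclusions are equivariant cofibrations.

Evaluation and latching objects commute with colimits. Induction over the cells now shows that the latching maps of $F^c(V)$, and the maps $QF(V,0_+)\to QF(V,m_+)$, are $(O(V)\times\Sigma_m)$-cofibrations. Both claims follow. ∎

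Define the orthogonal spectrum
$$(\mathbf KF)(V)=F^c(V)(S^V).$$
The group $O(V)$ acts diagonally. The structure maps combine the assembly maps with $F^c(V)\to F^c(V\oplus V')$. By Lemma 4.2 and (Γ3), $\mathbf K$ takes level equivalences to global equivalences.

Let $F$ be a global $\Gamma$-space and $V$ a faithful $G$-representation. By Lemma 4.2, $F^c(V)$ is a special cofibrant $\Gamma$-$G$-space, and $F^c(V)\to F^c(V\oplus V')$ is a strict equivalence. So
$$K(F,G)=F^c(V)^G(\mathbb S)$$
is independent of $V$ up to equivalence.

**Theorem 4.3.** *Statements (1)–(3) of Theorem A hold for $X=\mathbf KF$, with $K(F,H)$ in place of $K(\mathcal C_H)$.*

*Proof.* For (1), put $A=F^c(V\oplus V')$. The adjoint structure map factors as
$$F^c(V)(S^V)\to A(S^V)\to\Omega^{V'}A(S^{V\oplus V'}).$$
The first map is a $G$-weak equivalence by (Γ3). Let $H\le G$ and $N=H^\circ$. Then $N$ acts trivially on $V'$. By (Γ2), the second map is given on $N$-fixed points by
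$$A^N(S^{V^N})\to\Omega^{V'}A^N(S^{V^N\oplus V'}).$$
This is an $H/N$-weak equivalence by (Γ4).

For (2) and (3), fix a faithful $G$-representation $V_0$. The maps
$$F^c(V_0)(S^V)\to F^c(V_0\oplus V)(S^V)\leftarrow F^c(V)(S^V)\tag{2}$$
form maps of orthogonal $G$-spectra. By (Γ3), they are $H$-weak equivalences whenever $H\le G$ and $V$ is a faithful $H$-representation. Such $V$ are cofinal. So the underlying $G$-spectrum of $\mathbf KF$ is equivalent to $F^c(V_0)(\mathbb S)$, and Proposition 3.2 applies. ∎

**Proof of Theorem B.** The functors corepresented by cells preserve coproducts and products with spaces. They also preserve pushouts and sequential colimits along closed embeddings. By the Dwyer–Kan form of Elmendorf's theorem [DK], the localization of $\mathcal P$ at the level equivalences is the $\infty$-category of presheaves on the topological category of cells. The $\infty$-category of global $\Gamma$-spaces is, by definition, the full subcategory on the objects of Definition 4.1.

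If $F$ is a cell complex, the proof of Lemma 4.2 and (Γ3) show that we may omit $Q$ in the definition of $\mathbf KF$. The resulting functor takes coproducts to wedges and preserves double mapping cylinders. Thus $\mathbf K$ preserves all homotopy colimits. It therefore has a right adjoint $\mathbf U$ with values in presheaves, and
$$(\mathbf UX)(V,S_+)^G\simeq\operatorname{Map}(\mathbf Kc(G,V,S),X).$$
It remains to show that $\mathbf UX$ is a global $\Gamma$-space with the stated fixed points.

The prolongation of $\Gamma(S_+,-)$ is $B\mapsto B^{\times S}$. So the Segal map of $\mathbf UX$ is corepresented by the map of spectra given at $V'$ by
$$\Big(\mathbf L(V,V')_+\wedge\bigvee_SS^{V'}\Big)\Big/G\ \longrightarrow\ \Big(\mathbf L(V,V')_+\wedge\prod_SS^{V'}\Big)\Big/G.\tag{3}$$
We claim that (3) is a global equivalence.

Let $H$ be any group, and let $V'$ be an $H$-representation containing $j$ copies of $\mathbb R[\pi_0H]$. By (Q), the $H$-fixed points of each side arise from a bundle of based spaces over $(\mathbf L(V,V')/G)^H$ by collapsing the basepoint section. Over the part indexed by $\rho:H\to G$, the map of fibres is
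$$\bigvee_{s\in S^H}S^{(V')^H}\longrightarrow\prod_{[s]\in S/H}S^{(V')^{H_s}},$$
where $H$ acts on $S$ through $\rho$.

We have $\dim(V')^H\ge j$. If $H_s\ne H$, we also have $\dim(V')^{H_s}\ge\dim(V')^H+j$. So all relative cells have dimension at least $\dim(V')^H+j$. Letting $j$ grow, we see that the cofibre of (3) has trivial geometric $H$-fixed points. This proves the claim.

Hence $\mathbf UX$ satisfies the second condition of Definition 4.1. If $S$ is a point, then $\mathbf Kc(G,V,S)=\Sigma^\infty_+\mathbf L(V,-)/G$. This spectrum corepresents $X\mapsto\Omega^\infty(X^G)$, compatibly with enlarging the faithful representation $V$ [GHT, 4.4.3]. This identifies the fixed points and gives the first condition when $S$ is a point. The second condition then implies the first for all $S$. ∎

## 5. From categories to global Γ-spaces

### Twisted equivariant objects

Let $\mathcal Y$ be Segal's $\Gamma$-category of $\mathcal C$ in case (top) [S, 5.12], with its natural enrichment. Let $\mathcal Y=\gamma(\mathcal C)$ in case (par) [S, 4.3]. In both cases $\mathcal Y(S_+)\to\mathcal C^S$ is an equivalence of enriched categories.

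For a finite $G$-set $S$, define an enriched category $\mathcal Y(S_+)^{hG}$ as follows. An object is an $x\in\mathcal Y(S_+)$ together with isomorphisms $a_g:g_*x\to x$ that are continuous in $g$ and satisfy $a_{gh}=a_g\circ g_*(a_h)$. Continuity makes sense because $g_*x$ is locally constant in $g$. A morphism is a map $u$ with $u\circ a_g=a'_g\circ g_*u$.

We specify full subcategories $\mathcal Y_G(S_+)\subset\mathcal Y(S_+)^{hG}$ with three properties.

* **(P1)** They are preserved by restriction along continuous homomorphisms and by pushforward along based $G$-maps.
* **(P2)** The Segal functor $\mathcal Y_G(S_+)\to\prod_{[s]\in S/G}\mathcal Y_{G_s}(1_+)$ is an equivalence.
* **(P3)** On sets with trivial action, $\mathcal Y_G$ is a special $\Gamma$-category whose spectrum is $K(\mathcal C_G)$.

In case (top), take all of $\mathcal Y(S_+)^{hG}$. Then (P1) is clear. Property (P2) holds because the equivariant equivalence $\mathcal Y(S_+)\to\mathcal C^S$ induces an equivalence on $(-)^{hG}$. For (P3), note that $\mathcal Y_G$ is Segal's $\Gamma$-category of $\mathcal C_G$.

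In case (par), an injection $i$ of countably infinite sets acts on the reparameterizations $\gamma(\mathcal C)[\mathcal U](S_+)$. All of them have underlying category $\mathcal Y(S_+)$. This action comes with natural isomorphisms
$$\epsilon_i:z\to i\cdot z,\qquad\epsilon_j\epsilon_i=\epsilon_{ji},$$
which are compatible with the maps of $\Gamma$ [S, §2].

If $\mathcal U$ is a $G$-set, setting $a_g=\epsilon_g$ defines a fully faithful functor
$$\gamma(\mathcal C)[\mathcal U](S_+)^G\to\mathcal Y(S_+)^{hG}.$$
Indeed, by naturality of $\epsilon_g$, a morphism is fixed exactly when it commutes with the $a_g$.

Let $\mathcal Y_G(S_+)$ be the union of the essential images over all $\mathcal U$. Then (P1) holds. Every $\mathcal U$ embeds in any universal $\pi_0G$-set, so one universal $\mathcal U$ already gives all of $\mathcal Y_G(S_+)$. Now (P2) is the equivalence established in the proof of [S, 4.13], and (P3) follows from [S, 4.27, 5.14].

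### The construction

An *atom* $\alpha=(H,U,T,x)$ consists of $U=\mathbb R^p$, a subgroup $H\le O(p)$, an $H$-action on $T=\{1,\dots,q\}$, and an object $(x,a)\in\mathcal Y_H(T_+)$. Put
$$Z_\alpha=\mathbf L(U,V)\times\Gamma(T_+,S_+),$$
with its free right $H$-action by precomposition.

Define a topological category $\mathcal D(V,S_+)$ with object space $\coprod_\alpha Z_\alpha/H$. A morphism is represented by $(z,z',u)$, where $z=(\varphi,f)\in Z_\alpha$, $z'=(\varphi',f')\in Z_{\alpha'}$, and $u:f_*x\to f'_*x'$ is a morphism of $\mathcal Y(S_+)$. The morphism space is the quotient by the free action of $H\times H'$ given by
$$(z,z',u)\cdot(h,h')=\big(zh,\ z'h',\ f'_*(a'_{h'})^{-1}\circ u\circ f_*(a_h)\big).\tag{4}$$
To compose two morphisms, choose the same representative for the middle object. Composition is continuous because $Z_\alpha\to Z_\alpha/H$ has local sections.

Postcomposition makes $\mathcal D$ a continuous functor of $V$ and $S_+$. Put
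$$F_{\mathcal C}(V,S_+)=\|\mathcal D(V,S_+)\|,\qquad\mathbf K\mathcal C=\mathbf KF_{\mathcal C},$$
where $\|-\|$ is the fat realization of the nerve.

Fat realization commutes with fixed points. Up to weak equivalence, it preserves finite products and equivalences of enriched categories. We also need the base change theorem of Ebert and Randal-Williams [ERW, 5.2]:

> Let $\mathcal E$ be a topological category whose source–target map is a Serre fibration, and let $O\to\operatorname{Ob}\mathcal E$ be surjective on path components. Let $\mathcal E^O$ be the category with object space $O$ and morphisms pulled back from $\mathcal E$. Then $\|\mathcal E^O\|\to\|\mathcal E\|$ is a weak equivalence.

**Proposition 5.1.** *$F_{\mathcal C}$ is a global $\Gamma$-space, and $K(F_{\mathcal C},G)\simeq K(\mathcal C_G)$.*

*Proof.* Fix a triple $(G,V,S)$. The orbit of $z=(\varphi,f)\in Z_\alpha$ is $G$-fixed exactly when $gz=z\rho(g)$ for a continuous homomorphism $\rho:G\to H$, which is then unique. In this case $f:\rho^*T_+\to S_+$ is equivariant. By (P1) we obtain an object
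$$y_z=f_*\rho^*x\in\mathcal Y_G(S_+).$$
By (4), a morphism $[z,z',u]$ between fixed objects is fixed exactly when $u$ is a morphism $y_z\to y_{z'}$ in $\mathcal Y_G(S_+)$.

By (Q), near any fixed object we can choose representatives continuously with $\rho$ and $f$ constant. Then $y_z$ is constant. Hence the source–target map of $\mathcal D(V,S_+)^G$ is a fibre bundle.

Let $\tilde{\mathcal D}_G$ be the base change of $\mathcal D(V,S_+)^G$ to the discrete set of all representatives of fixed objects. We obtain maps
$$F_{\mathcal C}(V,S_+)^G\leftarrow\|\tilde{\mathcal D}_G\|\to\|\mathcal Y_G(S_+)\|.\tag{5}$$
The left map is a weak equivalence by the base change theorem.

The functor $z\mapsto y_z$ is a homeomorphism on morphism spaces. It is also essentially surjective. Indeed, $V$ is faithful, so for any $y\in\mathcal Y_G(S_+)$ the quadruple $(G,V,S,y)$ is isomorphic to an atom, and the isomorphism provides a suitable $z$. So the right map is a weak equivalence too.

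The maps (5) are strictly natural for equivariant embeddings of $V$, for based $G$-maps of $S_+$, and for restriction of the group. The proposition now follows from (P2) and (P3). ∎

Together with Theorem 4.3, this proves A(1)–(3).

### Proof of A(4)

Let $\mathbf I$ be the category of finite sets and injections. Put $\mathcal B(A,S_+)=\gamma(\mathcal C)[\omega^A](S_+)$. For $A=\emptyset$, take the full subcategory of objects with empty support. This is a functor on $\mathbf I\times\Gamma$, and by definition
$$\mathbf K_{\rm gl}\mathcal C(A)=|\mathcal B(A,-)|(S^A).$$

Define a topological category $\mathcal E(A,S_+)$ with object space
$$\operatorname{Ob}\mathcal D(\mathbb R[A],S_+)\ \sqcup\ \operatorname{Ob}\mathcal B(A,S_+).$$
Its morphisms are defined as in (4). An object of $\mathcal B$ is treated as a single point with trivial structure group, lying over its underlying object of $\mathcal Y(S_+)$.

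An injection acts on a morphism as before at each end that lies in $\mathcal D$. At each end that lies in $\mathcal B$, it acts by composition with the corresponding isomorphism $\epsilon^{\pm1}$. Since the $\epsilon$ are transitive, $\mathcal E$ is a functor on $\mathbf I\times\Gamma$. It contains $\mathcal D$ and $\mathcal B$ as subfunctors.

Let $G$ be finite and let $A$ have a free orbit. Then $\mathbb R[A]$ is faithful, and $\omega^A$ is a universal $G$-set [S, 2.19]. The proof of Proposition 5.1 applies to $\mathcal E(A,S_+)^G$. After base change, this category and its two full subcategories coming from $\mathcal D$ and $\mathcal B$ all map by equivalences to $\mathcal Y_G(S_+)$. Hence all maps in
$$|\mathcal B|\leftarrow\|\mathcal B\|\to\|\mathcal E\|\leftarrow F_{\mathcal C}|_{\mathbf I}\leftarrow QF_{\mathcal C}|_{\mathbf I}\to F^c_{\mathcal C}|_{\mathbf I}\tag{6}$$
are weak equivalences on $G$-fixed points at $(A,S_+)$, for every finite $G$-set $S$.

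The construction $(-)^c$ and Lemma 4.2 work verbatim with $\mathbf I$ in place of $\mathbf L$. Apply this construction to (6). Each of the two end terms $Z$ is reduced and levelwise cofibrant. So $QZ\to Z$ induces a map $Z^c\to Z$, which is a levelwise strict equivalence of cofibrant objects.

Evaluating on spheres gives a zigzag of symmetric spectra between $\mathbf K_{\rm gl}\mathcal C$ and $\mathbf K\mathcal C$. By (Γ3), all its maps are $G$-weak equivalences at the levels with a free orbit. These levels are cofinal. So the maps are global $\underline\pi_*$-isomorphisms, and hence global equivalences [H, 4.5]. ∎

## 6. Proof of Theorem C

The forgetful functor from orthogonal to symmetric spectra is an equivalence of global homotopy theories for finite groups [H, 5.3]. Let $\mathcal P(R)$ be Schwede's parsummable category of projective modules. By A(4), $X$ is connected to $\mathbf K\mathcal P(R)$ by maps of orthogonal spectra that induce isomorphisms on $\pi_*^G$ for all finite $G$.

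The category $\mathcal P(R)$ is saturated [S, 10.3]. So $\pi_i^{C_m}X$ is the $i$-th direct sum K-group of *lattices*, meaning $RC_m$-modules that are finitely generated projective over $R$.

Let $\operatorname{Tr}_m:\pi_0^{C_m}X\to\pi_1^{\mathbb T}X$ be the dimension-shifting transfer. The operation
$$\delta_m=\operatorname{res}^{\mathbb T}_{C_m}\circ\operatorname{Tr}_m:\ \pi_0^{C_m}X\to\pi_1^{C_m}X$$
is natural in the orthogonal spectrum, and its source and target involve only finite groups. It can therefore be computed in $\mathbf K\mathcal P(R)$.

Let $m$ be invertible in $k$, let $\zeta_m=e^{2\pi i/m}\in C_m$, and let $\chi:C_m\to k^\times$ be a character. Sending a lattice $y$ to the $\chi$-eigenspace of $k\otimes_Ry$ induces homomorphisms
$$r_\chi:\pi_0^{C_m}X\to K_0(k)=\mathbb Z,\qquad{\det}_\chi:\pi_1^{C_m}X\to K_1(k)=k^\times .$$
If $\chi\neq1$, then $\det_\chi$ is trivial on classes inflated from the trivial group.

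**Lemma 6.1.** *For $y\in\pi_0^{C_m}X$ we have ${\det}_\chi(\delta_my)^2=\chi(\zeta_m)^{\pm2r_\chi(y)}$, with sign independent of $y$. If $y$ is restricted from $\mathbb T$, then $2\delta_my=0$.*

*Proof.* The class $y$ corresponds to a $\mathbb T$-map $\tilde y:\Sigma^\infty_+\mathbb T/C_m\to X$. By naturality, $\operatorname{Tr}_my=\tilde y_*\operatorname{Tr}_m[eC_m]$. The class $\operatorname{Tr}_m[eC_m]$ is inflated from $\mathbb T/C_m$. Its underlying class is the Pontryagin–Thom class of a framed circle,
$$t\in\pi_1^s((\mathbb T/C_m)_+)=\mathbb Z\sigma\oplus\mathbb Z/2,$$
where $\sigma$ is the reduced fundamental class. So $2t=\pm2\sigma$.

It follows that $\delta_my$ is the image of $t$ under the induced map $\Sigma^\infty_+\mathbb T/C_m\to X^{C_m}$. If $y$ is restricted from $\mathbb T$, this map factors through $\mathbb S$. Since $\pi_1\mathbb S=\mathbb Z/2$, the second claim follows.

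For the first claim, we may assume that $X=\mathbf KF$ with $F=F_{\mathcal P(R)}$. By additivity we may also assume that $y$ is the class of a lattice $(y,a)$. Use (2) with $V_0=\mathbb C$, the standard representation of $\mathbb T$.

The atom $(C_m,\mathbb C,\{1\},y)$ gives a $C_m$-fixed object $p$ of $\mathcal D(\mathbb C,1_+)$, represented by $z=(\mathrm{id},\mathrm{id})$. The map $\tilde y$ is the stabilization of the orbit map $\lambda\mapsto\lambda p$. Here we use the $\mathbb T$-weak equivalences $F\leftarrow QF\to F^c$ at $(\mathbb C,1_+)$. So $\sigma$ maps to the class of the loop $s\mapsto e^{2\pi is/m}p$, for $0\le s\le1$, in $F(\mathbb C,1_+)^{C_m}$.

The morphisms $[z,\ e^{2\pi is/m}z,\ \mathrm{id}_y]$ form a path of $C_m$-fixed morphisms from $p$ to the points of this loop. The path starts at $\mathrm{id}_p$. By (4), it ends at $[z,z,a_{\zeta_m}]$. Hence the loop is homotopic to the edge given by the automorphism $a_{\zeta_m}$ of $y$.

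On the $\chi$-eigenspace this automorphism is multiplication by $\chi(\zeta_m)$. Its class in $K_1(k)$ is its determinant, which is $\chi(\zeta_m)^{r_\chi(y)}$. ∎

**Proof of C(1).** Let $n$ be invertible in $k$, and suppose that $x\in\pi_0^{C_n}X$ has nonzero image in $\operatorname{Rep}_k(C_n)$. We show that $b\operatorname{Tr}_nx$ is not inflated, for every integer $b\ne0$.

Choose a character $\chi_0$ of $C_n$ with $r=r_{\chi_0}(x)\ne0$. Choose a prime $\ell$ that is invertible in $k$ and does not divide $2bnr$, and put $m=n\ell$. Extend $\chi_0$ to a character $\chi$ of $C_m=C_n\times C_\ell$ that is nontrivial on $C_\ell$. Then $\ell$ divides the order of $\chi(\zeta_m)$.

Put $y=\operatorname{tr}_{C_n}^{C_m}x$. Transitivity gives $\operatorname{Tr}_nx=\operatorname{Tr}_my$, and Frobenius reciprocity gives $r_\chi(y)=r$. By Lemma 6.1,
$${\det}_\chi\big(\operatorname{res}^{\mathbb T}_{C_m}(b\operatorname{Tr}_nx)\big)^2=\chi(\zeta_m)^{\pm2br}\ne1 .$$
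So $b\operatorname{Tr}_nx$ is not inflated.

The permutation lattices $R[C_n/C_d]$, for $d\mid n$, have linearly independent images in $\operatorname{Rep}_k(C_n)$. Their transfers are therefore linearly independent in the cokernel of inflation. The number of divisors of $n$ is unbounded, so the cokernel has infinite rank. ∎

For $R=k=\mathbb C$, this argument applies to every nonzero $x$. Inflation is split injective. So inflation and the maps $\operatorname{Tr}_n$ embed the whole group (1) into $\pi_1^{\mathbb T}X$, as claimed in §1.

**Proof of C(2).** Let $w\in\pi_0^{\mathbb T}X$, and write $w_m$ for its restriction to $C_m$. By the two parts of Lemma 6.1, the order of any character $\chi$ of $C_m$ divides $2r_\chi(w_m)$, provided $m$ is invertible in $k$.

Let $\chi_0\ne1$ be a character of $C_n$, and let $p$ be a prime dividing its order. Put $m=np^j$, which is invertible in $k$. Every extension $\chi$ of $\chi_0$ to $C_m$ satisfies $\chi(\zeta_m)^{p^j}=\chi_0(\zeta_n)$, so its order is divisible by $p^j$. Hence $p^j$ divides
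$$\sum_{\chi|_{C_n}=\chi_0}2r_\chi(w_m)=2r_{\chi_0}(w_n).$$
This holds for all $j$, so $r_{\chi_0}(w_n)=0$. ∎

## References

* [BL] E. Brink, T. Lenz, *Global ∞-categories and global Thom spectra*, arXiv:2608.28504.
* [DK] W. G. Dwyer, D. M. Kan, *Singular functors and realization functors*, Indag. Math. 46 (1984).
* [ERW] J. Ebert, O. Randal-Williams, *Semi-simplicial spaces*, Algebr. Geom. Topol. 19 (2019); arXiv:1705.03774.
* [GHT] S. Schwede, *Global homotopy theory*, Cambridge University Press, 2018; arXiv:1802.09382.
* [H] M. Hausmann, *Symmetric spectra model global homotopy theory of finite groups*, Algebr. Geom. Topol. 19 (2019).
* [HO] M. Hausmann, D. Ostermayr, *Filtrations of global equivariant K-theory*, arXiv:1510.04011.
* [HR] K. Hilman, M. Ramzi, *Equivariant localizing motives and multiplicative norms on algebraic K-theory*, arXiv:2603.15873.
* [L1] T. Lenz, *G-global homotopy theory and algebraic K-theory*, arXiv:2012.12676.
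* [L2] T. Lenz, *Mackey functors and classical equivariant K-theory*, arXiv:2508.11525.
* [Le] L. G. Lewis, *Splitting theorems for certain equivariant spectra*, Mem. Amer. Math. Soc. 144 (2000).
* [LLP] T. Lenz, S. Linskens, P. Pützstück, *Norms in equivariant homotopy theory*, arXiv:2503.02839.
* [S] S. Schwede, *Global algebraic K-theory*, J. Topol. 15 (2022); arXiv:1912.08872.
* [Sh] K. Shimakawa, *Infinite loop G-spaces associated to monoidal G-graded categories*, Publ. RIMS 25 (1989).
* [Sym] S. Schwede, *Equivariant properties of symmetric products*, J. Amer. Math. Soc. 30 (2017).
* [tD] T. tom Dieck, *Orbittypen und äquivariante Homologie II*, Arch. Math. 26 (1975).
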